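\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\mad}{mad}

\title{A short proof that graphs of maximum average degree\\ at most $8/3$ are star $5$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi and Park proved that every graph with maximum average degree at most $8/3$ has a star $5$-coloring. Their proof uses discharging and fifteen reducible configurations. We give a proof of about two pages: a counting argument orders the vertices, Brooks' theorem colors an initial segment, and the rest is colored greedily. The proof also works for arbitrary lists of size five. From the same ordering we obtain a short proof of Choi and Park's partition of these graphs into a forest and two $2$-independent sets.
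\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{star coloring} is a proper vertex coloring in which no path on four vertices is $2$-colored. A graph is \emph{star $k$-choosable} if it has a star coloring from every assignment of lists of size $k$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. A set of vertices is \emph{$2$-independent} if its members are pairwise at distance at least three.

\paragraph{Previous results.}
Timmons~\cite{T} proved that planar graphs of girth at least $9$ are star $5$-colorable. Bu, Cranston, Montassier, Raspaud and Wang~\cite{Bu} extended this to graphs with $\mad<18/7$ and girth at least $6$. K\"undgen and Timmons~\cite{KT} showed that six colors suffice when $\mad<8/3$, and that planar graphs of girth at least $8$ are star $6$-choosable. Brandt et al.~\cite{Br} showed that four colors suffice when $\mad<5/2$.

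The best known result for five colors is the theorem of Choi and Park~\cite{CP} that $\mad\le 8/3$ suffices. They deduce it from a partition of the vertex set into a forest and two $2$-independent sets. Their proof, the only one we know of, uses fifteen reducible configurations, several gadgets, four discharging rules and a final global construction.

\paragraph{What is new.}
We give a short proof of the Choi--Park theorem, in a stronger form.

\begin{theorem}\label{thm:star}
Every graph $G$ with $\mad(G)\le 8/3$ is star $5$-choosable, and in particular star $5$-colorable.
\end{theorem}

By Euler's formula, this applies to all planar graphs of girth at least $8$. To our knowledge the list version is new. Sections~\ref{sec:order} and~\ref{sec:star} contain the whole proof. The only outside result used is the following case of Brooks' theorem~\cite{Brooks}, in the list form due to Vizing~\cite{V} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}:
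\begin{quote}
\emph{A graph with maximum degree at most $5$ and no $K_6$ has a proper coloring from any lists of size $5$.}
\end{quote}

Our proof does not pass through the partition theorem of~\cite{CP}. Since that theorem is of independent interest, Section~\ref{sec:partition} derives it from the same ordering.

\begin{theorem}[Choi and Park]\label{thm:partition}
If $\mad(G)\le 8/3$, then $V(G)$ can be partitioned into a set inducing a forest and two $2$-independent sets.
\end{theorem}

\paragraph{Borrowed ideas.}
The potential $4|S|-3|E(G[S])|$ and its submodularity are used in~\cite{CP}. Our tokens play the role of the pendent triangles there, and resemble the vertex weights of~\cite{Br}. Obtaining star colorings from orientations is due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} and to Albertson et al.~\cite{A}. The new ingredient is Lemma~\ref{lem:order}.

\section{An ordering of the vertices}\label{sec:order}

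\begin{lemma}\label{lem:order}
Let $\mad(G)\le 8/3$. Then $V(G)$ has a linear order with an initial segment $Z$, possibly empty, such that $G[Z]$ is $2$-regular and the following holds. Call the earlier neighbors of a vertex outside $Z$ its \emph{parents}. The vertices outside $Z$ can be divided into the four types below, where the \emph{dependents} of a vertex are the twigs and links that have it as a parent.
\begin{center}\upshape
\begin{tabular}{l|cc}
type & parents & dependents\\ \hline
root & $0$ & at most $4$\\
plain & $1$ & at most $1$\\
twig & $1$ & $2$\\
link & $2$ & $0$
\end{tabular}
\end{center}
Moreover, every vertex of $Z$ has exactly one dependent.
\end{lemma}

\begin{proof}
We delete the vertices of $G$ gradually, placing tokens on those that remain. Let $H$ be the remaining graph, $d(v)$ the degree of $v$ in $H$, and $t(v)$ the number of tokens on $v$. We maintain
\begin{equation}\label{eq:inv}
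\rho(S):=4|S|-3|E(H[S])|-\sum_{v\in S}t(v)\ \ge\ 0\qquad\text{for all }S\subseteq V(H).
\end{equation}
Initially $H=G$ and there are no tokens, so \eqref{eq:inv} says that $\mad(G)\le 8/3$. The permitted steps are as follows.
\begin{description}\itemsep0pt
\item[Root.] Delete a vertex with $d=0$. It has $t\le4$ by \eqref{eq:inv}.
\item[Plain.] Delete a vertex with $d=1$ and $t\le1$.
\item[Twig.] Delete a vertex with $d=1$ and $t=2$, and put a token on its neighbor.
\item[Link.] Delete a vertex with $d=2$ and $t=0$, and put a token on each neighbor.
\item[Cycle.] Delete a component that is a cycle with exactly one token on each vertex.
\end{description}
We claim that, while $H$ is nonempty, some step preserves \eqref{eq:inv}. Root, plain and cycle steps always do. So does a twig step at $v$: if $S$ contains the neighbor of $v$, then the new value of $\rho(S)$ is the old value of $\rho(S\cup\{v\})$. Suppose that none of these four steps is available. In particular, every vertex has $d\ge2$, or has $d=1$ and $t\ge3$.

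Call $S$ \emph{tight} if $\rho(S)=0$. Counting edges gives $\rho(A\cup B)+\rho(A\cap B)\le\rho(A)+\rho(B)$, so by \eqref{eq:inv} the union of two tight sets is tight. Let $R$ be maximal among the tight proper subsets of $V(H)$; the empty set is one such subset. Let $a(v)$ be the number of neighbors of $v$ in $R$. Then
\[
0\ \le\ \rho(V(H))-\rho(R)\ =\ \sum_{v\in V(H)\setminus R}\Bigl(4-t(v)-\tfrac32\bigl(d(v)+a(v)\bigr)\Bigr).
\]
A summand is negative unless $d(v)=2$, $a(v)=0$ and $t(v)\le1$, in which case it equals $1-t(v)$. If all summands were zero, a cycle step would be available. Hence some summand is positive, and there is a vertex $x\notin R$ with $d(x)=2$ and $a(x)=t(x)=0$.

The link step at $x$ preserves \eqref{eq:inv}. Indeed, let $S\subseteq V(H)\setminus\{x\}$. If $S$ contains both neighbors of $x$, then $\rho(S)=\rho(S\cup\{x\})+2\ge2$. If $S$ contains exactly one, then $\rho(S)\ge1$, since otherwise $R\cup S$ would be a tight set that omits $x$ and is larger than $R$. This proves the claim.

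We can therefore delete all of $G$. Let $Z$ be the vertex set of the deleted cycles. List $Z$ first, and then the other vertices in reverse order of deletion, giving each the type of the step that deleted it. Each cycle was a component when it was deleted. So $G[Z]$ is $2$-regular, and each vertex outside $Z$ was deleted before its neighbors in $Z$. The parents of $v\notin Z$ are thus its neighbors at the time of its deletion, and the tokens on any vertex at the time of its deletion count its dependents.
\end{proof}

Call the two parents of a link \emph{partners}. A vertex has at most as many partners as dependents.

\section{Proof of Theorem~\ref{thm:star}}\label{sec:star}

Given an orientation of $G$, form $G^*$ from $G$ by joining $u$ and $w$ whenever $uvw$ is a path of $G$ with $v\to w$. Every proper coloring of $G^*$ is a star coloring of $G$. Indeed, in a path $abcd$ we may assume by symmetry that $b\to c$, and then $a,b,c$ receive three different colors.

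Apply Lemma~\ref{lem:order}, and orient each edge outside $G[Z]$ towards its earlier end. Call a cycle of $G[Z]$ \emph{special} if it is a $6$-cycle in which every two opposite vertices are partners. Orient each special cycle as two directed paths from one vertex, its \emph{source}, to the opposite vertex, its \emph{sink}. Orient the other cycles of $G[Z]$ cyclically. Links and sources have out-degree $2$, and all other vertices have out-degree at most $1$. No arc leaves $Z$. We now color $G^*$ properly from given lists of size five.

\paragraph{The vertices of $Z$.}
In $G^*[Z]$, a vertex can be adjacent only to the vertices within distance two on its cycle and to its partner, if it has one. So $G^*[Z]$ has maximum degree at most $5$. A $K_6$ in $G^*[Z]$ would be a component, and its vertex set would be a union of cycles of $G[Z]$, each of length at least $5$. It would therefore be a single $6$-cycle, and this cycle would be special. But in a special cycle the two neighbors of the sink are nonadjacent in $G^*$. Hence there is no $K_6$, and Brooks' theorem colors $G^*[Z]$.

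\paragraph{The other vertices.}
An earlier neighbor in $G^*$ of a vertex $v\notin Z$ is a parent of $v$, an out-neighbor of a parent of $v$, or a partner of $v$. Their numbers are at most as follows.
\begin{center}
\begin{tabular}{l|ccc}
type of $v$ & parents & out-neighbors of parents & partners\\ \hline
root & $0$ & $0$ & $4$\\
plain & $1$ & $2$ & $1$\\
twig & $1$ & $1$ & $2$\\
link & $2$ & $2$ & $0$
\end{tabular}
\end{center}
Only the last two entries of the middle column need comment. A link has no dependents, and the only dependent of a source is the link joining it to the sink. So every parent of a twig or link has out-degree at most $1$, except when the parents are a source and a sink, whose out-degrees are $2$ and $0$.

Every row sums to $4$. Hence the coloring of $G^*[Z]$ extends greedily to $G^*$. \qed

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

Apply Lemma~\ref{lem:order}. We color $V(G)$ with two \emph{Greek} colors $\alpha,\beta$ and a third color $*$ so that
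\begin{itemize}\itemsep0pt
\item[(A)] the $*$-vertices induce a forest, and
\item[(B)] no closed neighborhood contains two vertices of the same Greek color.
\end{itemize}
Condition (B) says that both Greek color classes are $2$-independent. The letter $\gamma$ always denotes a Greek color.

A \emph{bud} is a twig whose two dependents are both links. The links and buds \emph{of} a vertex are those having it as a parent. The parent of a bud is neither a link nor a bud. Plain vertices, and twigs that are not buds, are called \emph{passive}; they will all be colored $*$.

\subsection{The schedule}\label{sub:schedule}

Start with the set $U$ of all roots that have four buds. As long as some $u\in U$ has a bud with a partner that is not a bud of a member of $U$, remove $u$ from $U$. When this stops, the buds of the members of $U$, together with the links of these buds, induce disjoint cycles. Color $U$ with $\alpha$, one link on each of these cycles with $\beta$, and the rest of these cycles with $*$. No $*$-cycle arises. All uncolored neighbors of the vertices just colored are plain, so (B) will hold for the closed neighborhoods of these vertices.

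We color the remaining non-links one at a time, in this order:
\begin{enumerate}\itemsep0pt
\item the roots removed from $U$, in reverse order of removal;
\item the cycles of $G[Z]$, one after another;
\item the other roots and the passive vertices, in the order of Lemma~\ref{lem:order}.
\end{enumerate}
Each root, cycle or passive vertex is followed immediately by its buds. A link is colored together with the second of its parents to be colored. Thus no vertex is colored before a parent. The order of the removed roots ensures that
\begin{equation}\label{eq:four}
\text{when a root with four buds is reached, one of its buds has an uncolored partner.}
\end{equation}

\subsection{Two moves}

A non-link that receives the color $*$ will give \emph{distinct labels} from $\{\alpha,\beta,*\}$ to some of its neighbors. A neighbor may have a Greek color only if it gets that label. An uncolored link is in one of three states.
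\begin{center}
\begin{tabular}{l|l|l}
state & meaning & admissible labels\\ \hline
\emph{open} & neither parent is colored & $\alpha,\ \beta$\\
\emph{$\gamma$-link} & one parent has color $*$ and gave it label $\gamma$ & $\gamma,\ *$\\
\emph{blocking $\gamma$} & one parent has color $\gamma$ & no label needed
\end{tabular}
\end{center}
A non-link $v$ is colored by one of the following moves.

\medskip\noindent\textbf{Greek move.}
Give $v$ a Greek color that no link of $v$ blocks. Color its non-open links $*$.

\medskip\noindent\textbf{Forest move.}
Color $v$ with $*$, and let it give distinct labels as follows.
\begin{itemize}\itemsep0pt
\item Each neighbor that is already colored gets its own color as label.
\item Each non-blocking link of $v$ gets an admissible label.
\item Each bud of $v$ gets $\alpha$ or $\beta$. A bud that comes directly after $v$ may get $*$ instead.
\end{itemize}
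Each $\gamma$-link of $v$ takes its new label as its color. Each blocking link of $v$ is colored $*$.

\medskip
Both moves preserve (A). In a Greek move, each new $*$-vertex has at most one $*$-neighbor. In a forest move, the new $*$-vertices induce a star. Since the label $*$ is used at most once, at most one edge joins this star to the old $*$-vertices.

\subsection{Choosing the moves}

\paragraph{Passive vertices.}
Use the forest move. The label of the parent is prescribed. At most two dependents need labels, and each has at least two choices. If two need labels, then one of them is the first bud, which has three choices. So distinct labels can be chosen greedily.

\paragraph{Buds.}
Let $v$ be a bud with parent $u$. Use the forest move if possible. It fails only if the two links of $v$ have the same pair of admissible labels and this pair contains the color of $u$. We then call $v$ \emph{stuck}. A stuck bud has no blocking link.
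\begin{enumerate}
\item[(i)] Suppose $u$ has color $\gamma$. Then $v$ is stuck only if its links are both open or both $\gamma$-links. In that case give $v$ the other Greek color, by a Greek move. We ensure below that at most one bud of $u$ is stuck.
\item[(ii)] Suppose $u$ has color $*$. Then $v$ is stuck only if its links are both $\gamma$-links for the same $\gamma$. In that case, if $u$ gave $v$ a Greek label, give $v$ that color by a Greek move.

If instead $u$ gave the stuck bud $v$ the label $*$, choose a link $x$ of $v$ whose other parent $p$ is not $u$. One exists because the labels given by $u$ are distinct. Perform the forest move with label $*$ on $x$, label $\gamma$ on the other link, and no label on $u$. This adds the $*$-path $uvxp$. Since $u$ was colored directly before $v$ and spent its label $*$ on $v$, the $*$-component of $u$ consisted only of $u$ and some links of $u$. It did not contain the non-link $p$, so (A) is preserved.
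\end{enumerate}
Call a bud \emph{fresh} if both its links are still open at its turn. This depends only on the order of coloring. A fresh bud is never stuck in case (ii), so its parent may omit its label.

\paragraph{Cycles.}
Each vertex of a cycle of $G[Z]$ has one dependent. Write the cycle as $w_1\dots w_k$ and choose $\gamma$ so that $w_1$ has no link blocking $\gamma$ and $w_k$ has no $\gamma$-link. This is possible. If some vertex of the cycle has a blocking link, take it as $w_k$ and choose $\gamma$ to suit $w_1$. Otherwise start anywhere and choose $\gamma$ to suit $w_k$. Let $\delta$ be the other Greek color.

Color $w_1$ with $\gamma$ by a Greek move. It has at most one bud, as (i) requires. Apply forest moves to $w_2,\dots,w_k$ in turn, always giving the label $\delta$ to an open link or a bud. For $i<k$, the only colored neighbor of $w_i$ has color $\gamma$ or $*$, so the move is possible. The vertex $w_k$ gives $\gamma$ to $w_1$ and $*$ to $w_{k-1}$. No new $\gamma$-link has been created, so its dependent accepts $\delta$ or needs no label.

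\paragraph{Roots.}
When a root $u$ is reached, call a bud of $u$ \emph{$\gamma$-bad} if both its links are $\gamma$-links at that moment, and \emph{bad} if it is $\alpha$-bad or $\beta$-bad. By \eqref{eq:four}, at most three buds of $u$ are bad. Order the buds of $u$ with the bad ones first. Call the fresh buds and the blocking links of $u$ \emph{idle}; they need no label from $u$.

If at least two dependents of $u$ are idle, then at most two need labels, and we use the forest move. We also use it if exactly one is idle and some bud is bad. Then at most three need labels, and one of these is the first bud, which has three choices.

In the remaining cases we use a Greek move. If $u$ gets color $\gamma$, then every bud of $u$ that is colored $*$ spends the label $\gamma$ on $u$, and so creates no $\gamma$-link. By (i), only fresh buds and $\gamma$-bad buds can then be stuck. If exactly one dependent is idle and no bud is bad, choose any unblocked $\gamma$. If no dependent is idle, choose $\gamma$ so that at most one bud is $\gamma$-bad. In both cases at most one bud of $u$ is stuck.

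\subsection{Verification of (B)}

All vertices are now colored, and (A) holds. Consider a vertex $v$ that was not colored in the initial step of Section~\ref{sub:schedule}.

If $v$ is a link, its neighbors other than its parents are plain, and so have color $*$. By the blocking rule, its parents do not share a Greek color. If $v$ itself is Greek, then both parents have color $*$.

If $v$ is a non-link of color $*$, then each Greek neighbor of $v$ received its color as a label from $v$, and these labels are distinct.

If $v$ is a Greek non-link, then its links, its passive neighbors and any neighbors on its cycle have color $*$. So its only possible Greek neighbor is its parent, if $v$ is a bud, or its one stuck bud, if $v$ is a root or lies in $Z$. By (i), that neighbor has the other Greek color.

In each case (B) holds for the closed neighborhood of $v$. \qed

\end{document}
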